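\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bfC}{{\bf C}}
\newcommand{\calf}{{\cal F}}
\newcommand{\calg}{{\cal G}}
\newcommand{\calh}{{\cal H}}
\newcommand{\cale}{{\cal E}}
\newcommand{\call}{{\cal L}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ds}{\nabla_0^\sigma}

\title{Stochastic equations with delay and Lipschitz data:\\
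a sharp gradient formula for BSDEs and strong optimal feedbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a stochastic delay equation, with segment process $X$ in a space of
continuous functions, together with a backward equation with solution $(Y,Z)$,
$Y_s=v(s,X_s)$. For differentiable data, Fuhrman, Masiero and Tessitore
identified $Z$ as a derivative of $v$ with respect to the present state. We
prove that this derivative exists along trajectories, and gives $Z$, when the
data are only Lipschitz in the supremum norm and the noise may be degenerate.
No weaker modulus of continuity suffices. The derivative can be computed by
perturbing the path over a time $\ep$ by any amount up to
$\sqrt{2\ep\log(1/\ep)}$, and this range is optimal, constant included. We
deduce well-posedness of the associated semilinear parabolic equation. For the
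control problem, the closed loop equation has a strong solution if the
minimizing drift in the hamiltonian is Lipschitz. If it is only H\"older, with
any exponent below one, there may be no optimal control in the strong
formulation, even for continuously differentiable data.
\end{abstract}

\section{Introduction}

Let $r>0$ and $\bfC=C([-r,0];\R^n)$, with the supremum norm. To a process $y$
in $\R^n$ we associate its segments $X_s(\theta)=y_{s+\theta}$,
$\theta\in[-r,0]$. For $t\in[0,T]$ and $x\in\bfC$ we are concerned with a
stochastic delay equation coupled with a backward stochastic differential
equation (BSDE):
\begin{equation}\label{fbsde}
\left\{\begin{array}{ll}
dy_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dW_s, & X_t=x,\\[2pt]
dY_s=-\psi(s,X_s,Y_s,Z_s)\,ds+Z_s\,dW_s,\quad & Y_T=\phi(X_T),
\end{array}\right.\qquad s\in[t,T].
\end{equation}
Here $W$ is a Wiener process in $\R^d$. Put $v(t,x)=Y^{t,x}_t$.

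The main result of Fuhrman, Masiero and Tessitore \cite{FMT} assumes that
$b,\sigma,\phi,\psi$ are G\^ateaux differentiable, with strongly continuous
derivatives. It states that
\begin{equation}\label{idintro}
Z_s=\nabla_0v(s,X_s)\,\sigma(s,X_s),
\end{equation}
where $\nabla_0v$ is the mass at $0$ of the measure $\nabla_xv\in\bfC^*$, and
that $v$ is the only mild solution of
\begin{equation}\label{pde}
\partial_tv+\call_tv+\psi(t,x,v,\nabla_0v\,\sigma)=0,\qquad v(T,\cdot)=\phi,
\end{equation}
where $\call_t$ is the generator of $X$. When $\psi$ is a hamiltonian this
yields an optimal feedback in the weak formulation. Strong solvability of the
closed loop equation is left unsettled in \cite{FMT}. Moreover the
differentiability assumption excludes basic functionals such as the running
maximum.

We remove this assumption from all four coefficients. To give a meaning to
(\ref{idintro}) we perturb the path by the ramps
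\[
\chi_\ep(\theta)=(1+\theta/\ep)^+,\qquad\theta\in[-r,0],
\]
and we ask when
\begin{equation}\label{expansion}
v\big(s,X_s+\chi_\ep\,\sigma(s,X_s)z\big)=v(s,X_s)+Z_sz+o(|z|)
\end{equation}
as $z\in\R^d$ and $\ep$ tend to $0$. For differentiable $v$, letting $z\to0$
and then $\ep\to0$ in (\ref{expansion}) gives exactly (\ref{idintro}). Our
results are the following. None of them requires $\sigma$ to be nondegenerate
or continuous in time.

\begin{enumerate}
\item For \emph{every} locally Lipschitz functional $u$, with polynomially
growing Lipschitz constants, the derivative defined by this iterated limit
exists along $X$ and gives the joint quadratic variation of $u(\cdot,X)$ and
$W$ (Theorem \ref{thm:cov}). Hence (\ref{idintro}) holds, and (\ref{pde}) has
a unique mild solution, for Lipschitz data (Theorems \ref{thm:main} and
\ref{thm:mild}). For any weaker modulus of continuity of $\phi$ the derivative
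may fail to exist (Proposition \ref{prop:modulus}).

\item For the function $v$ the two limits can be taken together. Almost
everywhere, (\ref{expansion}) holds uniformly in the region
\[
|z|\le \ell(\ep):=\sqrt{2\ep\log(1/\ep)},
\]
bounded by L\'evy's modulus of continuity (Theorem \ref{thm:main}, our main
result). The constant $2$ cannot be increased, even when $y=W$ and the
hypotheses of \cite{FMT} hold (Proposition \ref{prop:levy}). In particular one
cannot let $\ep\to0$ first, as one would to obtain Dupire's vertical
derivative.

\item The closed loop equation has a pathwise unique strong solution if the
minimizing drift in the hamiltonian is locally Lipschitz, although the
feedback is only known to be Borel (Theorem \ref{thm:strong}). Under the
hypotheses of \cite{FMT} alone, optimal controls in the strong formulation
need not exist. For controls in a ball and running cost $|u|^p/p$, $p>1$, they
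exist for all data if and only if $p\le2$ (Theorem \ref{thm:nostrong}).
\end{enumerate}

Let us compare with earlier work. Classical solutions of (\ref{pde}) are
obtained in \cite{MOTZ}, and vertically differentiable solutions in
\cite{BLT2}, from differentiable data. The smoothing results of \cite{MT}
concern data of a special form. The chain rules of \cite{DGR,BLT1} allow more
general processes than ours, but assume the functional to be differentiable.
For Lipschitz data the closest results are based on the generalized
directional gradient, introduced in \cite{FT05} on Hilbert spaces and used for
equations with memory in \cite{CDO,DGZ}. That object is defined through the
covariation identity, not by differentiating $v(t,\cdot)$. Similarly, the
decoupled mild solutions of \cite{BR}, which allow rougher data, treat the
gradient term as a second unknown. Thus it was known that $Z_s$ is \emph{some}
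function of $(s,X_s)$. What we add is that this function is a pointwise
derivative of $v(s,\cdot)$, and the exact range in which this is true.

Theorem \ref{thm:cov} uses ideas from the calculus of Lipschitz functionals on
Wiener space \cite{BH,ES}. The additional difficulty is that we differentiate
in the state and not in the noise: for nonconstant $\sigma$ the laws of $X_s$
and of its translates may be mutually singular. Theorem \ref{thm:main} rests
on a gaussian maximal inequality and on Lemma \ref{lem:energy}, which is a
relative of Zhang's $L^2$-regularity estimate for $Z$ \cite{Zh}. Theorem
\ref{thm:strong} adapts the method of Lipschitz decoupling fields: see
\cite{De}, \cite{FT04} for control without delay, and \cite{HRT} for
path-dependent systems. The example in Theorem \ref{thm:nostrong} is modelled
on Tsirelson's equation \cite{Ts}. Wang and Zhang \cite{WZ} used that equation
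to construct a problem without strong optimal controls, by placing Tsirelson's
discontinuous functional in the cost. Here the cost is continuously Fr\'echet
differentiable.

Section \ref{sec:prelim} contains definitions and tools. Joint quadratic
variations are computed in Section \ref{sec:cov}. In Section \ref{sec:fb} we
prove the main theorem and show that it is sharp. Section \ref{sec:control}
treats optimal control, and Section \ref{sec:pde} treats equation (\ref{pde})
and hedging.

\section{Preliminaries on delay equations}\label{sec:prelim}

\subsection{Notations}

Except in Section \ref{sec:control}, $W$ is the coordinate process on the
Wiener space $(\Omega,\calf,\P)$ and $(\calf_s)$ is its augmented filtration.
We write $\E_s=\E[\,\cdot\,|\calf_s]$, and $\|\cdot\|_p$ is the norm of
$L^p(\Omega)$. An element $\mu\in\bfC^*$ is an $\R^n$-valued measure; $|\mu|$
is its norm and $|\mu|(I)$ its variation on $I$. As in \cite{FMT}, $\calg^1$ is
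the class of continuous, G\^ateaux differentiable maps $f$ such that
$x\mapsto\nabla f(x)\kappa$ is continuous for each $\kappa$.

We denote by $\Lip$ the class of Borel functions $u:[0,T]\times\bfC\to\R$ such
that, for some $C,q\ge0$ and all $t,x,x'$,
\[
|u(t,0)|\le C,\qquad |u(t,x)-u(t,x')|\le C(1+|x|+|x'|)^q|x-x'|.
\]

\begin{definition}\label{def:grad}
Let $f:\bfC\to\R$, $x\in\bfC$, and let $A$ be a matrix with $n$ rows. We say
that $\nabla_0^Af(x)$ exists and equals the row vector $\zeta$ if
\[
\lim_{\ep\to0}\ \limsup_{z\to0}\
\frac{|f(x+\chi_\ep Az)-f(x)-\zeta z|}{|z|}=0 .
\]
We write $\nabla_0$ when $A$ is the identity. For a function $u(t,x)$, the
symbol $\Ds u(t,x)$ refers to $f=u(t,\cdot)$ and $A=\sigma(t,x)$. It is given
the value $0$ where the derivative does not exist.
\end{definition}

\begin{remark}\label{rem:grad}
The vector $\zeta$ is unique. If $f$ is locally Lipschitz and G\^ateaux
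differentiable at $x$, then $\nabla_0^Af(x)=\nabla f(x)(\{0\})A$, because
$\chi_\ep\to1_{\{0\}}$ boundedly. So the definition extends that of
\cite{FMT}. If $A$ has rank $n$ and $\nabla_0^Af(x)$ exists, then using a
right inverse of $A$ we see that $\nabla_0f(x)$ exists and
$\nabla_0^Af(x)=\nabla_0f(x)A$. Note that
\begin{equation}\label{ramps}
|\chi_\ep-\chi_{\ep'}|=1-\ep'/\ep,\qquad 0<\ep'\le\ep\le r.
\end{equation}
Hence for $u\in\Lip$ both limits can be taken along rationals, and $\Ds u$ is
Borel. Under Hypothesis \ref{hyp:f} below,
$|\Ds u(t,x)|\le C(1+|x|)^{q+1}$.
\end{remark}

\subsection{The delay equation and its regularization}\label{sub:reg}

\begin{hypothesis}\label{hyp:f}
The maps $b:[0,T]\times\bfC\to\R^n$ and
$\sigma:[0,T]\times\bfC\to\R^{n\times d}$ are Borel and, for some $K$ and all
$t,x,x'$,
\[
|b(t,0)|+|\sigma(t,0)|\le K,\qquad
|b(t,x)-b(t,x')|+|\sigma(t,x)-\sigma(t,x')|\le K|x-x'|.
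\]
\end{hypothesis}

This hypothesis is in force throughout. The forward equation in (\ref{fbsde})
has a unique solution, and $X=X^{t,x}$ is a Markov process, see \cite{Moh}.
With $y^*=\sup_{s\in[t-r,T]}|y_s|$, the Burkholder and Gronwall inequalities
give, for $p\ge2$,
\begin{equation}\label{moments}
\|y^*\|_p\le C_p(1+|x|),\qquad
\big\|\sup_s|y^{t,x}_s-y^{t,x'}_s|\big\|_p\le C_p|x-x'|.
\end{equation}

Let $\pi_N:\bfC\to\bfC$ be piecewise linear interpolation at the points
$-jr/N$. Let $\rho_N$ be a smooth probability density on the finite
dimensional space $\pi_N\bfC$, supported in $\{|a|\le1/N\}$. For a function
$f$ on $\bfC$ we set
\begin{equation}\label{smooth}
f^N(x)=\int_{\pi_N\bfC}f(\pi_Nx-a)\rho_N(a)\,da .
\end{equation}
Since $\pi_N$ has norm one and $\pi_Nx\to x$, the smooth functions $f^N$
inherit the Lipschitz bounds of $f$, uniformly in $N$, and converge to $f$
pointwise. We define $b^N,\sigma^N$ by (\ref{smooth}) followed by a
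mollification in time. They are continuous, have bounded first and second
derivatives in $x$, and satisfy Hypothesis \ref{hyp:f} uniformly in $N$. For
a.e.\ $t$ they converge to $b,\sigma$ at every $x$. By Gronwall's lemma and
dominated convergence, the corresponding solutions satisfy
\begin{equation}\label{conv}
\big\|\sup_s|y^N_s-y_s|\big\|_p\to0,\qquad p\ge2 .
\end{equation}
We call such coefficients \emph{regularized}.

Once $(t,x)$ is fixed, the constants $C,C_p$ may depend on $|x|$, $T$, the
dimensions and the constants in the hypotheses. They never depend on $N$, or
on the parameters $s,\ep,\xi$ introduced next. We write
$\sigma_s=\sigma(s,X_s)$.

\subsection{Differentiation along a shift of the noise}\label{sub:shift}

Fix $s\in(t,T]$, $0<\ep<\min(s-t,r,1/e)$ and a unit vector $\xi\in\R^d$. Set
\[
\gamma(\tau)=\frac1\ep\int_0^\tau1_{[s-\ep,s]}(\tau')\,d\tau',\qquad
\beta=\xi\cdot(W_s-W_{s-\ep}),\qquad
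F^{(\delta)}(\omega)=F(\omega+\delta\gamma\xi),
\]
for a random variable $F$ and $\delta\in\R$. Variables measurable for
$\calf_{s-\ep}$ are invariant under this shift. The process
$W-\beta\gamma\xi$ is invariant too, and it is independent of $\beta$. So the
shift is the translation by $\delta$ of the single coordinate
$\beta\sim N(0,\ep)$. For square integrable $F,G$, with values in $\R$ or
$\bfC$, we write $\partial F=G$ if
\[
F^{(\delta)}-F=\int_0^\delta G^{(\lambda)}\,d\lambda\quad
\text{a.s., for every }\delta\in\R.
\]
We also set
$M_aG=\sup_{0<|\delta|\le a}\delta^{-1}\int_0^\delta|G^{(\lambda)}|\,d\lambda$.

\begin{lemma}\label{lem:shift}
For real square integrable random variables the following hold.
\begin{enumerate}
\item If $F_N\to F$ and $\partial F_N\to G$ weakly in $L^2$, then
$\partial F=G$.
\item If $\partial F$ exists, then
$\E_{s-\ep}[F\beta]=\ep\,\E_{s-\ep}[\partial F]$.
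\item $\delta^{-1}\int_0^\delta G^{(\lambda)}d\lambda\to G$ a.s.\ as
$\delta\to0$.
\item For $a,a'>0$, with an absolute constant $C$,
\[
\E\big[1\wedge(M_aG)^2\big]\le2e^{-a'^2/2\ep}+Ce^{(a+a')^2/2\ep}\,\E G^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E F^{(\delta)}=\E[Fe^{\delta\beta/\ep-\delta^2/2\ep}]$. Hence the
shifts are bounded from $L^2$ to $L^1$, locally uniformly in $\delta$, and
point 1 follows. For point 2, multiply the identity defining $\partial F$ by a
bounded $\calf_{s-\ep}$-measurable variable, take expectations and
differentiate at $\delta=0$.

Now freeze $W-\beta\gamma\xi$ and view $G$ as a function of $\beta$. Point 3
is Lebesgue's differentiation theorem. Let $\varphi$ be the density of
$\beta$. The Hardy--Littlewood maximal inequality in $L^2(\R)$ gives
\[
\int_{|\beta|\le a'}(M_aG)^2\varphi\,d\beta
\le C\varphi(0)\int_{|\beta|\le a+a'}G^2\,d\beta
\le Ce^{(a+a')^2/2\ep}\int_\R G^2\varphi\,d\beta .
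\]
Since $\P(|\beta|>a')\le2e^{-a'^2/2\ep}$, point 4 follows.
\end{proof}

We next show that the shift moves $X_s$ almost along a straight line. Let
$\bar X_\tau(\theta)=y_{(\tau+\theta)\wedge(s-\ep)}$ be the segments of the
path stopped at $s-\ep$. Then
\begin{equation}\label{stopped}
\sup_{\tau\in[s-\ep,s]}|X_\tau-\bar X_\tau|\le
o_\ep:=\sup_{\tau\in[s-\ep,s]}|y_\tau-y_{s-\ep}|,\qquad
\|o_\ep\|_p\le C_p\sqrt\ep .
\end{equation}
The direction of the line is the $\calf_{s-\ep}$-measurable element of $\bfC$
\[
k_\ep(\theta)=\frac1\ep\int_{s-\ep}^{(s+\theta)\vee(s-\ep)}
\sigma(\tau,\bar X_\tau)\xi\,d\tau .
\]
It vanishes on $[-r,-\ep]$, and $|k_\ep|\le K(1+y^*)$. By Lebesgue's theorem,
for a.e.\ $s$ we have a.s.
\begin{equation}\label{lebesgue}
|k_\ep-\chi_\ep\sigma_s\xi|\le
Ko_\ep+\frac1\ep\int_{s-\ep}^s|\sigma_\tau-\sigma_s|\,d\tau\longrightarrow0
\qquad(\ep\to0).
\end{equation}

\begin{lemma}\label{lem:tangent}
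\begin{enumerate}
\item For regularized coefficients, $\partial X_s$ exists and
$\|\partial X_s-k_\ep\|_p\le C_p\sqrt\ep$. If $f\in\calg^1$ has a gradient of
polynomial growth, then
$\partial[f(X_s)]=\la\nabla f(X_s),\partial X_s\ra$.
\item Under Hypothesis \ref{hyp:f} there is $R_\ep\ge0$ with
$\|R_\ep\|_2\le C\sqrt\ep$ such that, for every $\delta\ne0$,
\begin{equation}\label{straight}
\frac{|X_s^{(\delta)}-X_s-\delta k_\ep|}{|\delta|}\le
\frac1\delta\int_0^\delta R_\ep^{(\lambda)}\,d\lambda\qquad\text{a.s.}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The process $y^{(\delta)}$ solves the delay equation with drift
$b+\delta\dot\gamma\,\sigma\xi$. For regularized coefficients it is therefore
a $C^1$ function of $\delta$ in every $L^p$, for the supremum norm in time,
and its derivative solves the linearized equation. The derivative $\eta$ at
$\delta=0$ vanishes up to time $s-\ep$, and on $[s-\ep,s]$ it satisfies
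\[
d\eta_\tau=\ep^{-1}\sigma_\tau\xi\,d\tau
+\nabla_xb(\tau,X_\tau)\eta_{\tau+\cdot}\,d\tau
+\nabla_x\sigma(\tau,X_\tau)\eta_{\tau+\cdot}\,dW_\tau .
\]
By uniqueness, the derivative at $\delta$ is $\eta^{(\delta)}$. Thus
$\partial X_s=\eta_{s+\cdot}$, and the chain rule follows. Gronwall's lemma
gives $\|\sup_{\tau\le s}|\eta_\tau|\|_p\le C_p$. So the last two terms
contribute $O(\sqrt\ep)$ in $L^p$ to $\partial X_s$. The contribution of the
first term differs from $k_\ep$ by at most $Co_\ep$. This proves point 1.

Since $k_\ep$ is invariant under the shift, (\ref{straight}) holds for
regularized coefficients with $R^N_\ep=|\partial X^N_s-k^N_\ep|$. Let $R_\ep$
be a weak limit point of $R^N_\ep$ in $L^2$. By (\ref{conv}), $X^N_s\to X_s$
and $k^N_\ep\to k_\ep$ in every $L^p$. Along a subsequence, the left side of
(\ref{straight}) converges in $L^1$ and the right side converges weakly in
$L^1$. So the inequality is preserved.
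\end{proof}

\section{Joint quadratic variations of Lipschitz functionals}\label{sec:cov}

Following \cite{RV,FMT}, the joint quadratic variation $\la F,G\ra_{[t,T']}$
of two real processes is the limit in probability, as $\ep\to0$, of
\[
\frac1\ep\int_{t+\ep}^{T'+\ep}(F_s-F_{s-\ep})(G_s-G_{s-\ep})\,ds .
\]
For continuous semimartingales it is the usual bracket \cite{RV}. The next
theorem extends \cite[Theorem 3.1]{FMT}, where $u,b,\sigma$ are of class
$\calg^1$ in $x$.

\begin{theorem}\label{thm:cov}
Assume Hypothesis \ref{hyp:f}. Let $u\in\Lip$, $t\in[0,T)$, $x\in\bfC$ and
$X=X^{t,x}$. Then for a.e.\ $s\in(t,T)$ the derivative $\Ds u(s,X_s)$ exists
a.s. For every $T'\in[t,T)$ and every unit vector $\xi\in\R^d$,
\[
\la u(\cdot,X),\xi\cdot W\ra_{[t,T']}=\int_t^{T'}\Ds u(s,X_s)\,\xi\,ds .
\]
\end{theorem}

\begin{proof}
Put $F_s=u(s,X_s)$. In the first two steps we fix a time $s$ at which
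(\ref{lebesgue}) holds a.s., and we write $f=u(s,\cdot)$.

\emph{Step 1: a substitute for the gradient.} Let $\mu^N=\nabla f^N(X^N_s)$.
Then $|\mu^N|\le C(1+|X^N_s|)^q$, and this bound converges in every $L^p$ to
$\Lambda=C(1+|X_s|)^q$. We take $C$ so large that $\Lambda$ also bounds the
Lipschitz constant of $f$ near $X_s$.

Let $D$ be a countable dense $\mathbb Q$-linear subspace of $\bfC$. Along a
diagonal subsequence, $\la\mu^N,\kappa\ra$ converges weakly in $L^2$ for all
$\kappa\in D$. Outside one null set the limits are $\mathbb Q$-linear in
$\kappa$ and bounded by $\Lambda|\kappa|$. So they have the form
$\la\mu,\kappa\ra$, for a random measure $\mu$ with $|\mu|\le\Lambda$.

Fix $\ep$ and $\xi$. We have $k^N_\ep\to k_\ep$ in $L^4(\Omega;\bfC)$, and
$k_\ep$ can be approximated in this space by simple $D$-valued variables.
Hence $\la\mu^N,k^N_\ep\ra\to\la\mu,k_\ep\ra$ weakly in $L^2$. By Lemma
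\ref{lem:tangent},
\[
\big\|\partial[f^N(X^N_s)]-\la\mu^N,k^N_\ep\ra\big\|_2\le C\sqrt\ep .
\]
Since $f^N(X^N_s)\to F_s$ in $L^2$, weak compactness and Lemma
\ref{lem:shift}.1 show that $\partial F_s$ exists and
\begin{equation}\label{dF}
\partial F_s=\la\mu,k_\ep\ra+R'_\ep,\qquad\|R'_\ep\|_2\le C\sqrt\ep .
\end{equation}
The measure $\mu$ does not depend on $\ep$ or $\xi$. Set
$\zeta_s=\mu(\{0\})\sigma_s$. By (\ref{lebesgue}),
$\la\mu,k_\ep\ra\to\zeta_s\xi$ a.s.\ and in $L^2$ as $\ep\to0$.

\emph{Step 2: existence of the derivative.} Let $\delta\to0$ along the
rationals. By Lemma \ref{lem:shift}.3 and (\ref{straight}), a.s.,
\[
\frac{f(X_s^{(\delta)})-f(X_s)}\delta\to\partial F_s,\qquad
\limsup\frac{|X_s^{(\delta)}-X_s-\delta k_\ep|}{|\delta|}\le R_\ep .
\]
Therefore, a.s.,
\begin{multline*}
\limsup_{\delta\to0}
\Big|\frac{f(X_s+\delta\chi_\ep\sigma_s\xi)-f(X_s)}\delta-\zeta_s\xi\Big|\\
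\le|R'_\ep|+|\la\mu,k_\ep\ra-\zeta_s\xi|
+\Lambda\big(R_\ep+|k_\ep-\chi_\ep\sigma_s\xi|\big).
\end{multline*}
By continuity of $f$, here $\delta$ may run through all nonzero reals. Along
$\ep_j=j^{-2}$ the right side tends to $0$ a.s., because
$\sum_j\E[R_{\ep_j}^2+R_{\ep_j}'^2]<\infty$. As $\ep_{j+1}/\ep_j\to1$, the
Lipschitz property and (\ref{ramps}) show that a.s.\ the left side tends to $0$
as $\ep\to0$ without restriction. This holds simultaneously for a countable
dense set of unit vectors $\xi$. For small $\delta$ the quotients are
Lipschitz in $\xi$, uniformly in $\ep$ and $\delta$. Using finite nets of the
sphere we conclude that $\Ds u(s,X_s)$ exists a.s.\ and equals $\zeta_s$.

\emph{Step 3: the joint variation.} Let
$V^\ep_s=\ep^{-1}(F_s-F_{s-\ep})\beta$, with $\beta=\xi\cdot(W_s-W_{s-\ep})$.
Lemma \ref{lem:shift}.2 gives $\E_{s-\ep}V^\ep_s=\E_{s-\ep}\partial F_s$. By
(\ref{dF}) and the equality $\calf_{s-}=\calf_s$, for a.e.\ $s$ this tends to
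$\zeta_s\xi$ in $L^2$, and it is bounded in $L^2$ uniformly in $s$ and $\ep$.
Thus
\[
\int_{t+\ep}^{T'+\ep}\E_{s-\ep}V^\ep_s\,ds\to\int_t^{T'}\Ds u(s,X_s)\xi\,ds
\qquad\text{in }L^2 .
\]
The variables $V^\ep_s-\E_{s-\ep}V^\ep_s$ are orthogonal at times which differ
by at least $\ep$. Hence
\begin{equation}\label{variance}
\E\Big|\int_{t+\ep}^{T'+\ep}(V^\ep_s-\E_{s-\ep}V^\ep_s)\,ds\Big|^2
\le2\ep\int_{t+\ep}^{T'+\ep}\E|V^\ep_s|^2ds .
\end{equation}
The variable $\bar F_s=u(s,\bar X_s)$ is $\calf_{s-\ep}$-measurable, and
$\|F_s-\bar F_s\|_4\le C\sqrt\ep$ by (\ref{stopped}). So
\[
\ep\,\E|V^\ep_s|^2\le\frac2\ep\,\E[(F_s-\bar F_s)^2\beta^2]
+2\,\E|\bar F_s-F_{s-\ep}|^2\le C\ep+4\,\E|F_s-F_{s-\ep}|^2 .
\]
Translations are continuous in $L^2([t,T];L^2(\Omega))$, so (\ref{variance})
tends to $0$.
\end{proof}

\section{The forward-backward system with Lipschitz data}\label{sec:fb}

\begin{hypothesis}\label{hyp:b}
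The maps $\phi:\bfC\to\R$ and $\psi:[0,T]\times\bfC\times\R\times\R^d\to\R$ are
Borel. For some $K,m\ge0$ we have
$|\phi(0)|+\int_0^T|\psi(t,0,0,0)|^2dt\le K$ and, for all values of the
arguments,
\begin{align*}
|\phi(x)-\phi(x')|&\le K(1+|x|+|x'|)^m|x-x'|,\\
|\psi(t,x,y,z)-\psi(t,x,y',z')|&\le K(|y-y'|+|z-z'|),\\
|\psi(t,x,y,z)-\psi(t,x',y,z)|&\le K(1+|x|+|x'|+|y|)^m(1+|z|)\,|x-x'| .
\end{align*}
\end{hypothesis}

These are the growth conditions of \cite{FMT}, without differentiability. (An
integrability condition on $\psi(\cdot,0,0,0)$ is implicit there.)

We recall from \cite{PP,BDHPS} that a BSDE with terminal value $\Phi$ and a
generator $f$ Lipschitz in $(y,z)$ has a unique square integrable solution,
and that for $p\ge2$
\begin{equation}\label{apriori}
\big\|\sup_s|Y_s|\big\|_p+\Big\|\Big(\int_t^T|Z_s|^2ds\Big)^{1/2}\Big\|_p
\le C_p\Big\||\Phi|+\int_t^T|f(s,0,0)|\,ds\Big\|_p,
\end{equation}
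provided the right side is finite. For (\ref{fbsde}) the right side is bounded
by a polynomial in $|x|$. Applying (\ref{apriori}) to the difference of two
solutions and using (\ref{moments}), we find that $v(t,x)=Y^{t,x}_t$ satisfies
the bounds defining $\Lip$. Uniqueness gives $Y_s=v(s,X_s)$, as usual. The
identity
\[
v(t,x)=\E\,v(s,X^{t,x}_s)+\E\int_t^s\psi(\tau,X_\tau,Y_\tau,Z_\tau)\,d\tau
\]
then shows that $v$ is continuous in time. In particular $v\in\Lip$.

\subsection{Identification of $Z$}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:f} and \ref{hyp:b}. Let $t\in[0,T)$, $x\in\bfC$, and
let $(X,Y,Z)$ solve (\ref{fbsde}). For $ds\otimes\P$-almost every $(s,\omega)$
the following hold.
\begin{enumerate}
\item The derivative $\Ds v(s,X_s)$ exists and $Z_s=\Ds v(s,X_s)$.
\item For every positive function $\varrho$ such that
\begin{equation}\label{region}
\limsup_{\ep\to0}\frac{\varrho(\ep)}{\sqrt{2\ep\log(1/\ep)}}\le1,
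\end{equation}
we have
\begin{equation}\label{joint}
\lim_{\ep\to0}\ \sup_{0<|z|\le\varrho(\ep)}
\frac{|v(s,X_s+\chi_\ep\sigma(s,X_s)z)-v(s,X_s)-Z_sz|}{|z|}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

For the proof we regularize $\phi$ and $\psi$ by (\ref{smooth}), mollifying
$\psi$ in $(y,z)$ as well. Hypothesis \ref{hyp:b} then holds uniformly in $N$.
So the corresponding functions $v^N$ belong to $\Lip$ with common constants.
By (\ref{conv}) and (\ref{apriori}) they converge to $v$ pointwise.
Regularized data satisfy the assumptions of \cite[Proposition 4.2 and Corollary
4.3]{FMT}. By these results the solution of (\ref{fbsde}) is G\^ateaux
differentiable in $x$, and $v^N(s,\cdot)\in\calg^1$.

The next lemma says that, on average over $s$, the gradient has little mass
just to the left of $0$, and its mass at $0$ varies slowly.

\begin{lemma}\label{lem:energy}
For regularized data let $\mu_s=\nabla_xv(s,X_s)$, $\alpha_s=\mu_s(\{0\})$ and
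$I=(-\ep,0)$, where $0<\ep<\min(r,T-t)$. Then
\[
\int_{t+\ep}^T\E\big[\,|\alpha_s-\alpha_{s-\ep}|^2+|\mu_s|(I)^2\,\big]ds
\le C\ep ,
\]
with $C$ independent of $\ep$ and of the regularization.
\end{lemma}

\begin{proof}
We test the gradient against many perturbations at once. In the supremum norm,
the size of their sum will not depend on their number.

Derivatives of the coefficients are evaluated along the solution. Let
$d\cale_\tau=\cale_\tau(\partial_y\psi\,d\tau+\nabla_z\psi\,dW_\tau)$,
$\cale_t=1$. The variables
\begin{equation}\label{weights}
\sup_\tau(\cale_\tau+\cale_\tau^{-1}),\qquad\sup_\tau|\mu_\tau|,\qquad
\cale_T|\nabla\phi|+\int_t^T\cale_\tau|\nabla_x\psi|\,d\tau
\end{equation}
have $L^p$ norms at most $C_p$, by (\ref{moments}) and (\ref{apriori}). For
$\kappa\in L^2(\Omega,\calf_s;\bfC)$ let $\eta$ solve
\[
d\eta_\tau=\nabla_xb\,\eta_{\tau+\cdot}\,d\tau
+\nabla_x\sigma\,\eta_{\tau+\cdot}\,dW_\tau\quad(\tau\ge s),\qquad
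\eta_{s+\cdot}=\kappa .
\]
Then
\begin{equation}\label{linear}
\cale_s\la\mu_s,\kappa\ra=\E_s\Big[\cale_T\la\nabla\phi,\eta_{T+\cdot}\ra
+\int_s^T\cale_\tau\la\nabla_x\psi,\eta_{\tau+\cdot}\ra\,d\tau\Big].
\end{equation}
For deterministic $\kappa$ this follows by differentiating the system started
at $(s,x')$, solving the resulting linear BSDE, and putting $x'=X_s$. It
extends to random $\kappa$ by linearity and density.

Fix $s_0\in[t,t+\ep)$, and let $s_j=s_0+j\ep$, $j=0,\dots,J$, be the points of
this form in $[t,T]$. For $j\ge1$ let
$\kappa_j\in L^2(\Omega,\calf_{s_j};\bfC)$ vanish on $[-r,-\ep]$. Define a path
$\hat\kappa_j$ by $\hat\kappa_j(\tau)=\kappa_j((\tau-s_j)\wedge0)$ for
$\tau\ge s_{j-1}$, and $\hat\kappa_j(\tau)=0$ for $\tau<s_{j-1}$. We claim that
\begin{equation}\label{many}
\E\sum_{j=1}^J\cale_{s_j}\la\mu_{s_j},\kappa_j\ra\le C\|\kappa^*\|_2,
\qquad\text{where }\
\kappa^*=\max_{i\le J}\sup_\tau\Big|\sum_{j\le i}\hat\kappa_j(\tau)\Big| .
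\end{equation}
Write the solution started from $\kappa_j$ at time $s_j$ as
$\eta^j=\hat\kappa_j+\tilde\eta^j$, where $\tilde\eta^j$ vanishes up to time
$s_j$. Put $\tilde\eta=\sum_j\tilde\eta^j$ and
\[
\Xi_\tau=\sum_{j:\,s_j\le\tau}\eta^j_{\tau+\cdot}
=\tilde\eta_{\tau+\cdot}+\sum_{j:\,s_j\le\tau}\hat\kappa_j(\tau+\cdot).
\]
The process $\Xi$ is adapted,
$|\Xi_\tau|\le|\tilde\eta_{\tau+\cdot}|+\kappa^*$, and
$d\tilde\eta_\tau=\nabla_xb\,\Xi_\tau\,d\tau+\nabla_x\sigma\,\Xi_\tau\,dW_\tau$.
Gronwall's lemma gives $\|\sup_\tau|\Xi_\tau|\|_2\le C\|\kappa^*\|_2$. By
(\ref{linear}), the left side of (\ref{many}) equals
\[
\E\Big[\cale_T\la\nabla\phi,\Xi_T\ra
+\int_t^T\cale_\tau\la\nabla_x\psi,\Xi_\tau\ra\,d\tau\Big],
\]
so the claim follows from the bounds on (\ref{weights}). We apply it twice.

First let $m_j=|\mu_{s_j}|(I)$. Take a sequence dense in the unit ball of the
subspace of functions in $\bfC$ vanishing outside $I$. Let $e_j$ be its first
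element with $\la\mu_{s_j},e_j\ra\ge m_j/2$, and choose
$\kappa_j=\cale_{s_j}^{-1}m_je_j$. The paths $\hat\kappa_j$ vanish outside the
disjoint intervals $(s_{j-1},s_j)$. So
$\kappa^*\le\max_j\cale_{s_j}^{-1}m_j$, and (\ref{many}) gives
\begin{equation}\label{sum1}
\E\sum_{j=1}^J|\mu_{s_j}|(I)^2\le C .
\end{equation}

Next choose
$\kappa_j=\cale_{s_j}^{-1}(\alpha_{s_j}-\alpha_{s_{j-1}})\chi_{\ep'}$, with
$\ep'<\ep$. The ramps do not overlap, so $\kappa^*=\max_i|S_i|$, where
\[
S_i=\sum_{j=1}^i\cale_{s_j}^{-1}(\alpha_{s_j}-\alpha_{s_{j-1}})
=\cale_{s_i}^{-1}\alpha_{s_i}-\cale_{s_0}^{-1}\alpha_{s_0}
-\sum_{j=1}^i\alpha_{s_{j-1}}(\cale_{s_j}^{-1}-\cale_{s_{j-1}}^{-1}).
\]
The last sum is the integral of an adapted step process against $\cale^{-1}$,
whose drift and diffusion coefficients are bounded by $C\cale^{-1}$.
Burkholder's inequality gives $\|\kappa^*\|_2\le C$. Letting $\ep'\to0$ in
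(\ref{many}) we obtain
$\E\sum_j\alpha_{s_j}\cdot(\alpha_{s_j}-\alpha_{s_{j-1}})\le C$. Since
\[
2\sum_{j=1}^J\alpha_{s_j}\cdot(\alpha_{s_j}-\alpha_{s_{j-1}})
=\sum_{j=1}^J|\alpha_{s_j}-\alpha_{s_{j-1}}|^2+|\alpha_{s_J}|^2-|\alpha_{s_0}|^2,
\]
we get $\E\sum_j|\alpha_{s_j}-\alpha_{s_{j-1}}|^2\le C$. Add this to
(\ref{sum1}) and integrate over $s_0\in[t,t+\ep)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The backward equation gives
$\la Y,\xi\cdot W\ra_{[t,T']}=\int_t^{T'}Z_s\xi\,ds$. Since $Y=v(\cdot,X)$ and
$v\in\Lip$, point 1 follows from Theorem \ref{thm:cov}.

For point 2, fix $c\in(0,1)$ and a unit vector $\xi$. Put $a=c\,\ell(\ep)<1$
and
\[
Q_\ep(\delta)=\frac{v(s,X_s+\delta k_\ep)-v(s,X_s)}\delta,\qquad
O_{s,\ep}=\sup_{0<|\delta|,|\delta'|\le a}|Q_\ep(\delta)-Q_\ep(\delta')| .
\]
We claim that for some $\vartheta>0$ and $C$, which may depend on $c$,
\begin{equation}\label{osc}
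\int_{t+\ep}^T\E[1\wedge O_{s,\ep}]\,ds\le C\ep^\vartheta .
\end{equation}

\emph{Step 1: regularized data.} By Lemma \ref{lem:tangent},
$\partial Y_s=\la\mu_s,\partial X_s\ra$, and (\ref{straight}) holds with
$R_\ep=|\partial X_s-k_\ep|$. Set
\[
G=(1+|\mu_s|)R_\ep+|\alpha_s-\alpha_{s-\ep}|+|\mu_s|(I).
\]
Lemmas \ref{lem:tangent} and \ref{lem:energy} give
$\int_{t+\ep}^T\E G^2ds\le C\ep$. Since $k_\ep$ vanishes on $[-r,-\ep]$,
\[
|\partial Y_s-\alpha_{s-\ep}\cdot k_\ep(0)|\le(1+|k_\ep|)\,G .
\]
Both $\alpha_{s-\ep}$ and $k_\ep$ are invariant under the shift. So a.s., for
all rational $\delta$ with $0<|\delta|\le a$,
\begin{gather*}
\Big|\frac{v(s,X_s^{(\delta)})-v(s,X_s)}\delta-\alpha_{s-\ep}\cdot k_\ep(0)\Big|
\le(1+|k_\ep|)M_aG,\\
|X_s^{(\delta)}-X_s-\delta k_\ep|\le|\delta|\,M_aG .
\end{gather*}
On $\{M_aG\le1\}$ the points $X_s^{(\delta)}$ and $X_s+\delta k_\ep$ have norm
at most $C(1+y^*)$. The Lipschitz bound on $v$ therefore yields
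\[
1\wedge O_{s,\ep}\le C(1+y^*)^{q+1}\,(1\wedge M_aG).
\]
Apply the Cauchy--Schwarz inequality and Lemma \ref{lem:shift}.4 with
$a'=\frac{1-c}2\ell(\ep)$. The square of the left side of (\ref{osc}) is at
most
\[
C\int_{t+\ep}^T\E[1\wedge(M_aG)^2]\,ds
\le C\ep^{(1-c)^2/4}+C\ep^{1-(1+c)^2/4}.
\]
Both exponents are positive, and (\ref{osc}) follows.

\emph{Step 2: general data.} Along a subsequence, $y^N\to y$ uniformly a.s.
Then $k^N_\ep\to k_\ep$ and $Q^N_\ep(\delta)\to Q_\ep(\delta)$ for all $s$ and
$\delta\neq0$. So $O_{s,\ep}\le\liminf_NO^N_{s,\ep}$, and (\ref{osc}) follows
from Fatou's lemma.

\emph{Step 3: conclusion.} Let $\ep_j=j^{-2/\vartheta}$. By (\ref{osc}),
$O_{s,\ep_j}\to0$ for almost every $(s,\omega)$. Fix such a point at which
(\ref{lebesgue}) and point 1 also hold. For $\ep\in[\ep_{j+1},\ep_j]$ and large
$j$ we have $\ell(\ep)\le\ell(\ep_j)$. By (\ref{ramps}) and (\ref{lebesgue}),
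$|\chi_\ep\sigma_s\xi-k_{\ep_j}|\to0$ uniformly over these $\ep$. Since
$v(s,\cdot)$ is Lipschitz near $X_s$, the oscillation of
\[
\delta\mapsto\frac{v(s,X_s+\delta\chi_\ep\sigma_s\xi)-v(s,X_s)}\delta,
\qquad0<|\delta|\le c\,\ell(\ep),
\]
tends to $0$ as $\ep\to0$. By point 1, these quotients then converge to
$Z_s\xi$, uniformly over the indicated range of $\delta$.

Outside one null set this holds for all rational $c\in(0,1)$ and all $\xi$ in a
countable dense subset of the sphere. Given $c$, take a finite $(1-c)$-net in
this subset. If (\ref{region}) holds and $\ep$ is small, then
$0<|z|\le\varrho(\ep)$ implies $c^2|z|\le c\,\ell(\ep)$. For a suitable $\xi$
in the net, the vector $z'=c^2|z|\xi$ satisfies $|z-z'|\le3(1-c)|z|$.
Comparing $z$ with $z'$, we bound the upper limit in (\ref{joint}) by
$3(1-c)(L|\sigma_s|+|Z_s|)$, where $L$ is a Lipschitz constant of $v(s,\cdot)$
near $X_s$. It remains to let $c\to1$.
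\end{proof}

\subsection{Optimality of the region and of the Lipschitz condition}

In this subsection $n=d=1$, $r=T=1$, $b=0$, $\sigma=1$, $\psi=0$, $t=0$ and
$x=0$, so that $y=W$. We regard $\phi$ as a function of $w\in C([0,1])$. With
$\gamma$ as in Section \ref{sub:shift}, for $0<\ep\le s$ and $z\in\R$,
\begin{equation}\label{explicit}
v(s,X_s+z\chi_\ep)=\E_s\,\phi(W+z\gamma),
\end{equation}
where $\E_s$ is integration over the increments of $W$ after time $s$.

\begin{proposition}\label{prop:levy}
There is a convex $\phi\in\calg^1$ with $|\nabla\phi|\le1$ such that, for every
$s\in(0,1)$, a.s.\ the following hold. Formula (\ref{joint}) fails for every
$\varrho$ which violates (\ref{region}), whatever number is put in place of
$Z_s$. Moreover, no number $\zeta$ satisfies
\[
\lim_{z\to0}\ \limsup_{\ep\to0}\
\frac{|v(s,X_s+z\chi_\ep)-v(s,X_s)-\zeta z|}{|z|}=0 .
\]
\end{proposition}

\begin{proof}
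By L\'evy's theorem on the modulus of continuity \cite[Chapter I]{RY}, there
are $\ep_i>0$, $i\ge1$, such that the sets
\[
K_i=\big\{w:\ |w(\tau)-w(\tau')|\le(1+1/i)\,\ell(|\tau-\tau'|)
\text{ whenever }0<|\tau-\tau'|\le\ep_i\big\}
\]
satisfy $\P(W\notin K_i)\le2^{-i}$. Let $B$ be the unit ball of signed measures
on $[0,1]$, with the weak$^*$ topology. For $\nu\in B$ put
\[
H_i(\nu)=\sup_{w\in K_i}\la\nu,w\ra,\qquad
Q(\nu)=\sum_{j\ge0}2^{-j-1}\Big(\int\frac{\tau^j}{j+1}\,\nu(d\tau)\Big)^2 .
\]
The function $H_i$ is nonnegative, convex and lower semicontinuous. The
function $Q$ is continuous and strictly convex. Define
\[
\phi_i(w)=\max_{\nu\in B}\{\la\nu,w\ra-H_i(\nu)-Q(\nu)\},\qquad
\phi=\sum_{i\ge1}2^{-i}\phi_i .
\]
Each $\phi_i$ is convex, $1$-Lipschitz and nonnegative, and it vanishes on
$K_i$. The maximizer $\nu_w$ is unique, so by compactness it depends
continuously on $w$. The inequalities
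\[
\la\nu_w,w'-w\ra\le\phi_i(w')-\phi_i(w)\le\la\nu_{w'},w'-w\ra
\]
show that $\phi_i\in\calg^1$, with gradient $\nu_w$. Hence $\phi\in\calg^1$ and
$|\nabla\phi|\le1$.

Choosing $\nu=\pm\frac12(\delta_s-\delta_{s-\ep})$, with
$\ep\le\ep_i\wedge s$, we find
\[
\phi_i(w)\ge\tfrac12\big(|w(s)-w(s-\ep)|-(1+1/i)\ell(\ep)\big)-\ep^2 .
\]
So on $\{W\in K_i\}$,
\[
\phi_i(W+z\gamma)+\phi_i(W-z\gamma)-2\phi_i(W)\ge|z|-(1+1/i)\ell(\ep)-2\ep^2 .
\]
By convexity, all such second differences are nonnegative everywhere. Also
$\sum_i\P(W\notin K_i|\calf_s)<\infty$ a.s., so $\P(W\in K_i|\calf_s)\ge1/2$
for all large $i$. For these $i$, all $\ep\le\ep_i\wedge s$ and all $z$,
(\ref{explicit}) gives
\[
v(s,X_s+z\chi_\ep)+v(s,X_s-z\chi_\ep)-2v(s,X_s)
\ge2^{-i-1}\big(|z|-(1+1/i)\ell(\ep)-2\ep^2\big).
\]
If (\ref{region}) fails, there is $c>1$ such that $c\,\ell(\ep)\le\varrho(\ep)$
along a sequence $\ep\to0$. Take $z=c\,\ell(\ep)$ and a large $i$ with
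$1+1/i<c$. The second difference is then not $o(|z|)$, which contradicts
(\ref{joint}). The last assertion follows from the same inequality on letting
$\ep\to0$ with $z$ fixed.
\end{proof}

\begin{proposition}\label{prop:modulus}
Let $\varpi:[0,\infty)\to[0,\infty)$ be continuous, increasing and concave,
with $\varpi(0)=0$ and $\varpi(\lambda)/\lambda\to\infty$ as $\lambda\to0$.
There is a bounded $\phi$ with $|\phi(w)-\phi(w')|\le\varpi(|w-w'|)$ such that,
with probability at least $1/2$, for a.e.\ $s$ and every $\ep\in(0,s]$,
\[
\limsup_{z\to0}\frac{v(s,X_s+z\chi_\ep)-v(s,X_s)}{|z|}=+\infty .
\]
\end{proposition}

\begin{proof}
Let $(t_j)_{j\ge4}$ be dense in $(0,1)$, and put
\[
f_j(a)=\varpi\big((\lambda_j-\dist(a,2^j\lambda_j\Z))^+\big),\qquad
\phi(w)=\sum_{j\ge4}2^{-j}f_j(w(t_j)).
\]
Since $\varpi$ is subadditive, $\phi$ has modulus $\varpi$. As $\lambda_j\to0$
we have $\P(f_j(W_{t_j})>0)\to2^{1-j}$. Choose $\lambda_j\le4^{-j}$ so small
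that this probability is at most $2^{2-j}$ and
$\varpi(\lambda_j)/\lambda_j\ge j4^j$. Then $\P(\phi(W)=0)\ge1/2$, and we work
on this event.

In (\ref{explicit}), the terms with $t_j>s$ are gaussian averages. Their sum is
Lipschitz in $z$ with constant
$L_s=\varpi(1)\sum_j2^{-j}|t_j-s|^{-1/2}$. This is integrable in $s$, hence
finite for a.e.\ $s$. The terms with $t_j\le s$ are nonnegative and vanish at
$z=0$. For each of the infinitely many $j$ with $t_j\in(s-\ep/2,s)$ we have
$\gamma(t_j)\ge1/2$. So there is $z_j$ with $0<|z_j|\le2^j\lambda_j$ and
$W_{t_j}+z_j\gamma(t_j)\in2^j\lambda_j\Z$. We have $z_j\to0$, and the quotient
at $z_j$ is at least $4^{-j}\varpi(\lambda_j)/\lambda_j-L_s\ge j-L_s$.
\end{proof}

\section{Application to optimal control}\label{sec:control}

Let $U$ be a measurable space. An \emph{admissible control system} consists of
a filtered probability space satisfying the usual conditions, a Wiener process
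$W$ for its filtration, a predictable process $u$ in $U$, and a continuous
adapted solution of
\[
dy_s=b(s,X_s)\,ds+\sigma(s,X_s)\,[h(s,X_s,u_s)\,ds+dW_s],\qquad X_t=x.
\]
Its cost is
\[
J=\E\int_t^Tg(s,X_s,u_s)\,ds+\E\,\phi(X_T).
\]
In the weak formulation one minimizes over all such systems. In the strong
formulation the filtered space and $W$ are given. The most restrictive case is
that of the filtration generated by $W$. We define
\[
\psi(t,x,z)=\inf_{u\in U}\{g(t,x,u)+z\,h(t,x,u)\},
\]
and we denote by $\Gamma(t,x,z)$ the set of minimizers.

\begin{hypothesis}\label{hyp:c}
The function $g\ge0$ is measurable, and $h$ is measurable and bounded with
values in $\R^d$. The functions $\phi$ and $\psi$ satisfy Hypothesis
\ref{hyp:b}. There is a measurable map $\Gamma_0$ such that
$\Gamma_0(t,x,z)\in\Gamma(t,x,z)$ for all $t,x,z$.
\end{hypothesis}

With $H(t,x,z)=h(t,x,\Gamma_0(t,x,z))$, the closed loop equation is
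\begin{equation}\label{closed}
dy_s=b(s,X_s)\,ds+\sigma(s,X_s)\,\big[H(s,X_s,\Ds v(s,X_s))\,ds+dW_s\big],
\qquad X_t=x .
\end{equation}

\subsection{The weak formulation}

\begin{theorem}\label{thm:weak}
Assume Hypotheses \ref{hyp:f} and \ref{hyp:c}. Every admissible control system
satisfies $J\ge v(t,x)$. Equality holds if and only if
$u_s\in\Gamma(s,X_s,\Ds v(s,X_s))$ for almost every $(s,\omega)$. Equation
(\ref{closed}) has a weak solution, unique in law, and along it the control
$u_s=\Gamma_0(s,X_s,\Ds v(s,X_s))$ is optimal.
\end{theorem}

\begin{proof}
Given Theorem \ref{thm:main}, the argument is that of \cite{FMT}. Write
$h_s=h(s,X_s,u_s)$ and $Z_s=\Ds v(s,X_s)$. Under an equivalent probability,
$W+\int_t^\cdot h_s\,ds$ is a Wiener process, and $y$ solves the uncontrolled
equation driven by it. Theorem \ref{thm:main} gives
\begin{equation}\label{ito}
v(s,X_s)=v(t,x)+\int_t^s[Z_\tau h_\tau-\psi(\tau,X_\tau,Z_\tau)]\,d\tau
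+\int_t^sZ_\tau\,dW_\tau .
\end{equation}
The variable $y^*$ has all moments, and $\Ds v$ has polynomial growth. So the
stochastic integral is a martingale, and
\[
J=v(t,x)+\E\int_t^T[g(s,X_s,u_s)+Z_sh_s-\psi(s,X_s,Z_s)]\,ds .
\]
The integrand is nonnegative, and it vanishes exactly when
$u_s\in\Gamma(s,X_s,Z_s)$. Since $H$ is bounded and measurable, weak existence
and uniqueness in law for (\ref{closed}) follow from Girsanov's theorem.
\end{proof}

\subsection{The strong formulation}

\begin{theorem}\label{thm:strong}
Assume in addition that $H$ is Lipschitz in $(x,z)$ on bounded sets, uniformly
in $t$. Then (\ref{closed}) has a pathwise unique strong solution. Hence on
every filtered space with a Wiener process $W$ there is an optimal control, in
feedback form and adapted to the filtration of $W$.
\end{theorem}

\begin{proof}
Weak existence and pathwise uniqueness imply strong existence, by the theorem
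of Yamada and Watanabe \cite[Chapter IX]{RY}. So it suffices to compare two
solutions $y,y'$ with the same $W$. Put $Z_s=\Ds v(s,X_s)$ and
$Z'_s=\Ds v(s,X'_s)$. For $R>|x|$ let
\[
\tau_R=T\wedge\inf\{s\ge t:\ |X_s|\vee|X'_s|\ge R\}.
\]
Up to $\tau_R$ the processes $Z,Z'$ are bounded, by Remark \ref{rem:grad}.

Suppose that $y=y'$ up to time $a\wedge\tau_R$, for some $a\in[t,T)$. Then
also $Z=Z'$ up to that time. For $\delta\in(0,1]$ let
$\tau=(a+\delta)\wedge\tau_R$ and
\[
A=\E\sup_{s\le\tau}|y_s-y'_s|^2,\qquad B=\E\int_t^\tau|Z_s-Z'_s|^2ds .
\]
Both are finite. Equation (\ref{closed}) gives $A\le C_R\,\delta(A+B)$. Next
subtract the identities (\ref{ito}) for the two solutions at time $\tau$. The
function $zH-\psi$ is Lipschitz in $(x,z)$ on bounded sets, so It\^o's isometry
yields
\[
B\le2\,\E|v(\tau,X_\tau)-v(\tau,X'_\tau)|^2+C_R\,\delta(A+B)
\le C_RA+C_R\,\delta(A+B).
\]
Thus $A+B\le C'_R\,\delta(A+B)$, with $C'_R$ independent of $a$ and $\delta$.
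For $\delta<1/C'_R$ this forces $A=0$. Starting from $a=t$, finitely many steps
give $y=y'$ up to $\tau_R$. Finally let $R\to\infty$.
\end{proof}

Consider the model case in which $U$ is the closed unit ball of $\R^d$, $h=u$
and $g=|u|^p/p$, with $p>1$. Then $\psi$ is a $C^1$ function of $z$, as
required in \cite{FMT}, and
\[
H(z)=-\frac z{|z|}\,\big(1\wedge|z|^{1/(p-1)}\big).
\]
For $p\le2$ this is Lipschitz, and Theorem \ref{thm:strong} applies to all
$b,\sigma,\phi$ satisfying our hypotheses. For $p>2$ it is H\"older continuous
with exponent $1/(p-1)$, which can be any number in $(0,1)$. The conclusion
then fails.

\begin{theorem}\label{thm:nostrong}
Let $p>2$, $n=d=1$, $r=T=1$ and $U=[-1,1]$. There is a continuously Fr\'echet
differentiable $\phi:C([0,1])\to\R$, with $|\nabla\phi(w)|\le C(1+|w|)$, such
that
\[
J(u)=\E\int_0^1\frac{|u_s|^p}p\,ds+\E\,\phi(y),\qquad
y_s=\int_0^su_\tau\,d\tau+W_s,
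\]
has no minimizer among the $U$-valued controls predictable for the filtration
of $W$. In particular, the closed loop equation started at $t=0$, $x=0$ has no
strong solution.
\end{theorem}

\begin{proof}
\emph{Step 1: the cost.} For $j\ge1$ let $t_j=1/j$, $I_j=(t_{j+1},t_j]$,
$N_j=(j+1)^4$ and $\lambda_j=3^{-j}|I_j|/N_j$. Put
$\Delta_jw=w(t_j)-w(t_{j+1})$ and
\begin{gather*}
a_j(w)=3^{-j}\big(2+\cos(2\pi\Delta_{j+1}w/\lambda_{j+1})\big)\in[3^{-j},1],\\
\phi(w)=\sum_{j\ge1}\Big[\frac{p-1}p\,|I_j|\,a_j(w)^p-a_j(w)^{p-1}\Delta_jw\Big].
\end{gather*}
The $j$-th term is smooth. Both this term and its gradient are bounded by
\[
C(1+|w|)\,3^{-(p-1)j}/\lambda_{j+1}\le C(1+|w|)\,j^6\,3^{-(p-2)j}.
\]
This is summable because $p>2$, so $\phi$ has the stated regularity.

For any control, $a_j(y)$ is $\calf_{t_{j+1}}$-measurable. Hence
\[
J(u)=\E\sum_{j\ge1}\int_{I_j}
\Big[\frac{|u_s|^p}p-a_j(y)^{p-1}u_s+\frac{p-1}p\,a_j(y)^p\Big]ds .
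\]
By Young's inequality the integrand is nonnegative, and it vanishes only for
$u_s=a_j(y)$. Take $u=0$ on $[0,t_M]$, and then $u=a_j(y)$ on $I_j$
successively for $j=M-1,\dots,1$. This control has cost at most $t_M$. So
$\inf J=0$.

Suppose that a minimizer exists. Then $y$ is an adapted functional of $W$, and
$\Theta_j=\Delta_jy/\lambda_j$ satisfies
\begin{equation}\label{recursion}
\Theta_j=\Delta_jW/\lambda_j+N_j(2+\cos2\pi\Theta_{j+1}),\qquad j\ge1 .
\end{equation}

\emph{Step 2: resampling the noise near $0$.} Let $B$ be an independent Wiener
process, and let $(\calh_s)$ be the filtration of $(W,B)$. For $M\ge2$ set
$W'_s=B_{s\wedge t_M}+W_{s\vee t_M}-W_{t_M}$. Let $\Theta'_j$ be the same
functional of $W'$ as $\Theta_j$ is of $W$, and let $D_j=\Theta'_j-\Theta_j$.
Given the increments of $W$ after $t_M$, the variables $\Theta_j$ and
$\Theta'_j$ are independent and have the same law. As $M\to\infty$ these
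increments generate $\calf_1$. So by martingale convergence, for fixed $j$,
\begin{equation}\label{merge}
\E D_j^2=2\,\E\big|\Theta_j-\E[\Theta_j\,|\,W_s-W_{t_M},\ s\ge t_M]\big|^2
\longrightarrow0\qquad(M\to\infty).
\end{equation}

\emph{Step 3: the two solutions stay apart.} For $j<M$ we have
$\Delta_jW'=\Delta_jW$, and (\ref{recursion}) gives
\begin{equation}\label{twopoint}
D_j=-2N_j\sin(\pi D_{j+1})\,\sin(2\pi\Theta_{j+1}+\pi D_{j+1}).
\end{equation}
For $j\le M$, conditionally on $\calh_{t_{j+1}}$ and $D_j$, the variable
$\Theta_j$ is gaussian with variance at least $|I_j|/(2\lambda_j^2)\ge1$.
Indeed, for $j<M$ the variable $D_j$ is $\calh_{t_{j+1}}$-measurable, and for
$j=M$ it reveals in addition only $\Delta_MB-\Delta_MW$. A gaussian variable of
variance at least $1$ has, modulo $1$, a density bounded by $2$.

Let $E_j=\{\dist(D_j,\Z)<j^{-4}\}$. Given $\calh_{t_{M+1}}$, the variable $D_M$
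is gaussian with variance at least $1$. So $\P(E_M)\le4M^{-4}$. Now let $j<M$.
Outside $E_{j+1}$, the amplitude $A=2N_j|\sin\pi D_{j+1}|$ in (\ref{twopoint})
is at least $4$. Then the set $\{a\in[-1,1]:\dist(Aa,\Z)<j^{-4}\}$ has length at
most $(2A+3)\,2j^{-4}/A\le6j^{-4}$. The preimage of a set of length $l$ under
$\theta\mapsto\sin2\pi\theta$ has length at most $C\sqrt l$ in each period.
Conditioning on $\calh_{t_{j+2}}$ and $D_{j+1}$, we obtain
$\P(E_j\setminus E_{j+1})\le Cj^{-2}$. Therefore
\[
\P(|D_j|<j^{-4})\le\P(E_j)\le C\sum_{i\ge j}i^{-2}\qquad\text{for all }M>j,
\]
with an absolute constant $C$. For a large fixed $j$ the right side is below
$1/2$. This contradicts (\ref{merge}), so there is no minimizer. The last
assertion follows from Theorem \ref{thm:weak}.
\end{proof}

\section{Parabolic equations and hedging}\label{sec:pde}

Let $P_{t,s}[f](x)=\E f(X^{t,x}_s)$ be the transition semigroup. We read the
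term $\nabla_0v\,\sigma$ in (\ref{pde}) as $\Ds v$.

\begin{definition}
A function $u\in\Lip$ is a mild solution of (\ref{pde}) if, for all
$t\in[0,T]$ and $x\in\bfC$,
\begin{equation}\label{mild}
u(t,x)=P_{t,T}[\phi](x)+\int_t^TP_{t,s}
\big[\psi(s,\cdot,u(s,\cdot),\Ds u(s,\cdot))\big](x)\,ds .
\end{equation}
\end{definition}

No differentiability is assumed here. By Theorem \ref{thm:cov}, the points
where $\Ds u$ does not exist contribute nothing to (\ref{mild}), for any
$(t,x)$. By Remark \ref{rem:grad}, for differentiable $u$ this is the notion
used in \cite{FMT}, up to the sign convention for $\psi$.

\begin{theorem}\label{thm:mild}
Under Hypotheses \ref{hyp:f} and \ref{hyp:b}, equation (\ref{pde}) has exactly
one mild solution, namely $v(t,x)=Y^{t,x}_t$. Under Hypothesis \ref{hyp:c} it
is the value function of the control problem in the weak formulation.
\end{theorem}

\begin{proof}
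Take expectations in the backward equation, and insert $Y_s=v(s,X_s)$ and
$Z_s=\Ds v(s,X_s)$. This gives (\ref{mild}) for $v$.

For uniqueness we argue as in \cite{FMT}, with Theorem \ref{thm:cov} in place
of its differentiable version. Let $u$ be a mild solution and $X=X^{t,x}$. Put
$f_s=\psi(s,X_s,u(s,X_s),\Ds u(s,X_s))$. By martingale representation there is
a square integrable pair $(\tilde Y,\tilde Z)$ with
\[
\tilde Y_s=\E_s\Big[\phi(X_T)+\int_s^Tf_\tau\,d\tau\Big],\qquad
d\tilde Y_s=-f_s\,ds+\tilde Z_s\,dW_s .
\]
The Markov property and (\ref{mild}) give $\tilde Y_s=u(s,X_s)$ a.s., for each
$s$. The two processes therefore have the same joint quadratic variations with
$W$. By Theorem \ref{thm:cov}, $\tilde Z_s=\Ds u(s,X_s)$ almost everywhere.
Thus $(\tilde Y,\tilde Z)$ solves the backward equation in (\ref{fbsde}), and
$u(t,x)=\tilde Y_t=v(t,x)$.
\end{proof}

\subsection{Claims with nonsmooth payoff}

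Consider the market with memory of \cite{FMT}, with interest rate $\rho$. Under
the risk-neutral probability the price of the risky asset solves
\[
dS_t=\rho S_t\,dt+\varsigma(t,S_{t+\cdot})\,S_t\,dW_t,\qquad S_0>0 .
\]
Assume that $|\varsigma|$ lies between two positive constants, and that
$\sigma(t,x)=\varsigma(t,x)x(0)$ satisfies Hypothesis \ref{hyp:f}. Let the
claim be $\phi(S_{T+\cdot})$, with $\phi$ as in Hypothesis \ref{hyp:b}. This
now includes Asian calls and the lookback payoff
$\phi(x)=\max_\theta x(\theta)-x(0)$.

The value of the replicating portfolio solves the backward equation with
$\psi=-\rho y$, and the portfolio holds $Z_t/\sigma(t,S_{t+\cdot})$ shares.
Since $S_t>0$, the denominator does not vanish. By Theorems \ref{thm:main} and
\ref{thm:mild} and Remark \ref{rem:grad}, the price is $v(t,S_{t+\cdot})$,
where $v$ is the mild solution of $\partial_tv+\call_tv=\rho v$,
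$v(T,\cdot)=\phi$. For almost every $(t,\omega)$ the number of shares is
\[
\nabla_0v(t,S_{t+\cdot})=\lim_{\delta\to0}
\frac{v(t,S_{t+\cdot}+\delta\chi_{\delta^2})-v(t,S_{t+\cdot})}\delta .
\]
The single limit is justified by (\ref{joint}), because
$|\delta|=o(\ell(\delta^2))$.

\end{document}
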